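\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}

\title{Acute triangulations of convex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A triangulation of a convex surface is geodesic if its edges are shortest paths. We show that every closed convex surface in Euclidean 3-space, however irregular, has a geodesic triangulation all of whose angles are acute. Furthermore, we determine for each surface the infimum of the largest angle over all geodesic triangulations; it depends only on the total angles at the conical points. The proof has a step resembling the device by which Barvinok and Ghomi carry a planar graph onto an almost flat convex cap, and relies on Reshetnyak's conformal description of singular surfaces.
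\end{abstract}

\maketitle

\section{Introduction}
A \emph{convex surface} $K$ is here the boundary of a compact convex set with interior points in $\R^3$, or a doubly covered planar convex body, endowed with its intrinsic metric. A \emph{segment} is a shortest path in $K$, and a \emph{triangle} is a closed disk in $K$ bounded by three segments. A \emph{(geodesic) triangulation} is a finite collection of triangles which cover $K$, any two of which are disjoint or meet in a common vertex or a common side. It is \emph{acute} if all angles of its triangles are less than $\pi/2$. Acute triangulations exist when $K$ is a polyhedron, by a 1960 theorem of Burago and Zalgaller \cite{BZ}, and when the metric of $K$ is Riemannian, by a 1990 theorem of Colin de Verdi\`ere and Marin \cite{CM}. A general convex surface is of neither kind: its curvature may be a singular measure, and its conical points may be dense. We settle the existence problem for all convex surfaces, and find the best possible bound on the angles.

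Let $\theta(x)\in(0,2\pi]$ be the total angle of $K$ at $x$, and $\theta_K>0$ be the minimum of $\theta$. A \emph{degree function} is a map $d\colon K\to\{3,4,5,\dots\}$ which equals $6$ at all but finitely many points and satisfies
\begin{equation}\label{eq:euler}
\sum_{x\in K}\big(6-d(x)\big)=12.
\end{equation}
Let $m(t):=\max\{t,(\pi-t)/2\}$ be the largest angle of a Euclidean isosceles triangle with apex angle $t$. Note that $m\geq\pi/3$. We set
$$
\Phi(d):=\sup_{x\in K}\, m\!\left(\frac{\theta(x)}{d(x)}\right),\qquad\text{and}\qquad \Phi_K:=\inf_d\Phi(d),
$$
where $d$ ranges over all degree functions. Our main result is:

\begin{thm}\label{thm:main}
Every convex surface $K$ has an acute triangulation. More precisely:
\begin{enumerate}
\item[(i)] Every triangulation of $K$ has an angle which is at least $\Phi_K$.
\item[(ii)] For every $\epsilon>0$ there is a triangulation of $K$ whose angles are less than $\Phi_K+\epsilon$, and whose triangles have diameter less than $\epsilon$.
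\item[(iii)] $\Phi_K\leq\max\{2\pi/5,\ \pi/2-\theta_K/6\}<\pi/2$. The first inequality is an equality if $\theta_K\leq 3\pi/5$, or if $K$ has at most three conical points.
\end{enumerate}
\end{thm}

Thus Euler's formula and the total angles are the only obstructions to triangulating a convex surface with small angles. The curvature away from the conical points plays no role, and neither do the positions of those points. For instance, the optimal angle is $72^\circ$ for every convex surface of class $\mathcal{C}^1$, while it is $67.5^\circ$ for the cube and $64.8^\circ$ for the regular dodecahedron (Note \ref{note:examples}).

Our approach has a parallel in the work of Barvinok and Ghomi \cite{BG} on unfoldings of polyhedra, which builds on ideas of Tarasov \cite{Ta}. They prescribe the positions of the vertices of a convex cap and the curvatures at those vertices independently, by a theorem of Pogorelov \cite{Po}. This allows them to design a graph in a flat model, and then replace its edges by segments of the cap, with little change in the shapes of the faces. Our transfer runs in the opposite direction, since for us the curved surface is given and the model has to be found. Their obstruction to unfoldability is not needed. In Section \ref{sec:scales} we show that at small scales $K$ is almost flat or almost a cone. In Section \ref{sec:model} we build a flat sphere with prescribed vertices and curvatures, conformal to $K$, and draw nearly equilateral meshes on it. Section \ref{sec:lattice} measures how these meshes are distorted near a conical point, and Section \ref{sec:induced} shows that they induce triangulations of $K$. The proof is then assembled in Section \ref{sec:proof}.

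The closest earlier results are those of Colin de Verdi\`ere and Marin \cite{CM} and of Bishop \cite{Bi}. The former obtain the bound $2\pi/5+\epsilon$ for Riemannian spheres, and the use of a conformally equivalent flat surface is their idea. The latter finds the optimal angle for planar polygons, by conformal images of equilateral meshes and a count of degrees which goes back to Gerver \cite{Ge}. Theorem \ref{thm:main} is an analogue of Bishop's theorem for closed surfaces. What is new is that the conformal factor here is merely the potential of a measure. So it may be unbounded in every open set, segments need not be unique at any scale, and infinitely many conical points have to be accommodated by finite meshes.

Acute triangulations of convex surfaces have been studied systematically since the paper of Hangan, Itoh, and Zamfirescu \cite{HIZ}, who asked for a bound on the number of triangles. That question presupposes existence, which as far as we know had been established only for special classes: polyhedral and Riemannian surfaces, piecewise spherical or hyperbolic ones \cite{Br}, and certain doubly covered convex sets \cite{Yu}. See \cite{Sa} for another proof in the polyhedral case, and \cite{Za} for a survey. For general surfaces there are decompositions into small triangles, see \cite{Al,CR}, but these need not meet along entire sides, and are not claimed to be acute.

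\section{Convex Surfaces at Small Scales}\label{sec:scales}
We first recall some facts from Alexandrov's theory \cite{Al}. The \emph{curvature} $\kappa$ of $K$ is a nonnegative measure of total mass $4\pi$, with $\kappa(\{x\})=2\pi-\theta(x)$. A point $x$ is \emph{conical} if $\theta(x)<2\pi$. There are at most countably many conical points, and none of them is an interior point of a segment. Segments do not branch: if two segments with a common end point have another common point, which is not an end point of both, then one contains the other.

The angles of a triangle $T$ are measured inside $T$, so in a triangulation the angles at a vertex $v$ add up to $\theta(v)$. The Gauss--Bonnet formula states that the angles of $T$ add up to $\pi+\kappa(\inte T)$. Furthermore, each angle $\gamma$ of $T$ is at least the corresponding angle $\tilde\gamma$ of the Euclidean triangle with the same side lengths. These two facts yield
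\begin{equation}\label{eq:angle}
\tilde\gamma\leq\gamma\leq\tilde\gamma+\kappa(\inte T).
\end{equation}

For a finite measure $\nu$ with bounded support in $\C$, let
$$
u_\nu(z):=-\frac{1}{2\pi}\int\log|z-\zeta|\,d\nu(\zeta).
$$
We need the following results of Reshetnyak and Huber, see \cite[\S 7]{Re} and \cite{Hu}, or the survey \cite{Tr}.

\begin{lem}[Reshetnyak, Huber]\label{lem:R}
\mbox{}
\begin{enumerate}
\item[(i)] $K$ carries the structure of a Riemann sphere such that, in each small coordinate disk $U$, its length element is $e^{g+u_\nu}|dz|$, where $\nu$ is the restriction of $\kappa$ to $U$ and $g$ is harmonic.
\item[(ii)] Let $\nu_j$ be nonnegative measures, supported in a fixed bounded set, which converge weakly to a measure $\nu$ all of whose atoms are less than $2\pi$. Let $D\subset\C$ be a closed disk. Then the intrinsic distance of $e^{u_{\nu_j}}|dz|$ in $D$ converges uniformly to that of $e^{u_\nu}|dz|$.\qed
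\end{enumerate}
\end{lem}

For $\alpha>0$, let $C_\alpha$ denote the plane $\C$ with length element $|\xi|^{\alpha-1}|d\xi|$. This is a cone of total angle $2\pi\alpha$, and $C_1$ is the Euclidean plane. Let $z$ be a conformal coordinate centered at a point $x\in K$. By a \emph{magnification} at $x$ we mean a sequence of coordinates $\xi$ given by
$$
z=z_j+r_j\xi,\qquad z_j\to0,\quad 0<r_j\to 0,
$$
such that either (a) $z_j=0$ for all $j$, or (b) $|z_j|/r_j\to\infty$. We set $\alpha:=\theta(x)/2\pi$ in case (a), and $\alpha:=1$ in case (b). For each $j$ we regard $D_R:=\{|\xi|\leq R\}$ as a subset of $K$. The next observation is analogous to the convergence of almost flat caps to their base in \cite[Sec. 3]{BG}.

\begin{lem}\label{lem:blowup}
For every magnification at $x$ and every $R>0$, as $j\to\infty$:
\begin{enumerate}
\item[(i)] $\kappa(D_R\setminus\{x\})\to0$.
\item[(ii)] For some constants $c_j>0$, $c_j\dist_K$ converges uniformly on $D_R\times D_R$ to the distance of $C_\alpha$.
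\item[(iii)] Suppose that $p_j\to p$ and $q_j\to q$ in $D_R$, and that $p$, $q$ are joined by a unique segment in $C_\alpha$. Then any segments of $K$ from $p_j$ to $q_j$, parametrized proportionally to length, converge uniformly to that segment.
\end{enumerate}
\end{lem}
\begin{proof}
The sets $D_R$ shrink to $x$, which gives (i). Choose $S>R$ so large that, in $C_\alpha$, the distance from $D_R$ to $\partial D_S$ exceeds the diameter of $D_R$. Let $\nu_j$ be the restriction of $\kappa$ to $D_{2S}$, written in the coordinate $\xi$. In case (b), $x$ eventually lies outside any given $D_M$. So in both cases (i) shows that $\nu_j$ converges weakly to the mass $2\pi(1-\alpha)$ at the origin.

By Lemma \ref{lem:R}(i), the length element of $K$ in $D_S$ is $e^{g_j+u_{\nu_j}}|d\xi|$. Here $g_j$ is, up to a constant, the sum of $g(z_j+r_j\xi)$ and the potential of the curvature in $U\setminus D_{2S}$. So for any fixed $M>2S$ we have, on $D_S$,
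$$
|\nabla g_j|\leq O(r_j)+\frac{1}{2\pi}\left(\frac{\kappa(D_M\setminus D_{2S})}{S}+\frac{4\pi}{M-S}\right).
$$
Letting $j\to\infty$ and then $M\to\infty$ shows that $\nabla g_j\to0$ uniformly on $D_S$. Set $c_j:=e^{-g_j(0)}$, and let $\rho_j$ be $c_j$ times the intrinsic distance of $D_S\subset K$. By Lemma \ref{lem:R}(ii), $\rho_j$ converges uniformly to the intrinsic distance of $D_S\subset C_\alpha$. This is the distance of $C_\alpha$, since $D_S$ is convex in $C_\alpha$.

By the choice of $S$, for large $j$ no segment of $K$ with end points in $D_R$ can reach $\partial D_S$. Hence $c_j\dist_K=\rho_j$ on $D_R\times D_R$, which gives (ii). Finally, the segments in (iii) are shortest paths for $\rho_j$. By the Arzel\`a--Ascoli argument, every subsequence of them has a further subsequence which converges uniformly to a segment of $C_\alpha$ from $p$ to $q$. This gives (iii).
\end{proof}

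\section{Flat Spheres with Prescribed Vertices and Curvature}\label{sec:model}
In this section we fix a degree function $d$. Identify $K$ conformally with $\C\cup\{\infty\}$ so that $d(\infty)=6$, and let $P$ be this sphere with the length element
$$
\prod_{d(x)\neq6}|z-x|^{d(x)/6-1}\,|dz|.
$$
By \eqref{eq:euler} the exponents add up to $-2$, so $\infty$ is a regular point. Thus $P$ is a polyhedral surface with total angle $d(x)\pi/3$ at each point $x$. Every point $x$ has a conformal coordinate $z$, centered at $x$, in which the length element of $P$ is exactly
\begin{equation}\label{eq:normal}
|z|^{d(x)/6-1}|dz|.
\end{equation}
Indeed, a length element $|z^{b-1}f(z)||dz|$, with $f$ holomorphic and $f(0)\neq 0$, takes the form $|w|^{b-1}|dw|$ in the coordinate $w$ given by $w^b/b=\int z^{b-1}f\,dz$.

Let $\omega:=e^{i\pi/3}$. The \emph{equilateral lattice} is the tiling of $\C$ by unit triangles with vertices in $\Z[\omega]$. For an integer $n\geq3$, the cone $C_{n/6}$ consists of $n$ flat sectors of angle $\pi/3$. Tiling each of these by the equilateral lattice gives the \emph{standard mesh} of $C_{n/6}$. The following lemma uses the description of flat spheres by their edge vectors, as in Thurston \cite{Th}.

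\begin{lem}\label{lem:mesh}
Let $Z\subset K$ be a finite set which contains all points where $d\neq6$, and let $\eta>0$. Then there is a polyhedral metric $P'$ on the same sphere such that:
\begin{enumerate}
\item[(i)] The identity map $P\to P'$ is $(1+\eta)$-bi-Lipschitz, and preserves the total angle at every point.
\item[(ii)] $P'$ has a simplicial triangulation by equilateral triangles of side $h<\eta$, whose vertices include $Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Divide $P$ into Euclidean triangles whose vertices include $Z$. Since $P$ is a sphere and its total angles are multiples of $\pi/3$, parallel transport around any loop is a rotation by a multiple of $\pi/3$. So we may place the triangles in $\C$ in such a way that any two sides which are glued in $P$ have edge vectors $e$, $e'$ with $e'=\omega^ke$, for an integer $k$. These relations, together with the relations stating that each triangle closes up, form a homogeneous linear system with coefficients in $\Q(\omega)$. Since $\Q(\omega)$ is dense in $\C$, the solutions with coordinates in $\Q(\omega)$ are dense among all complex solutions.

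Take such a solution close to the given one, and glue the corresponding triangles in the same pattern. We identify the resulting surface $P'$ with $P$ by the map which is affine on each triangle. If the solution is close enough, this map is $(1+\eta)$-bi-Lipschitz. The total angles of $P'$ are multiples of $\pi/3$ which are close to those of $P$, and so are equal to them. This gives (i).

There are arbitrarily small $h>0$ such that all the new edge vectors lie in $h\Z[\omega]$. Translate each triangle so that its vertices lie in $h\Z[\omega]$. Then all gluing maps preserve the equilateral lattice scaled by $h$, which therefore descends to a tiling of $P'$. The points of $Z$ are vertices of this tiling. If $h$ is small, any two tiles which meet lie in a region where the tiling agrees with a scaled standard mesh. Since $d\geq3$, it follows that the tiling is simplicial.
\end{proof}

Now enumerate the conical points of $K$, and let $Z_j$ consist of the first $j$ of them (or all, if there are fewer) together with the points where $d\neq 6$. Apply Lemma \ref{lem:mesh} with $Z=Z_j$ and $\eta=1/j$ to obtain metrics $P_j$ with triangulations $M_j$ of side $h_j$. We call $M_j$ the \emph{meshes}, and regard them as topological triangulations of $K$. The diameters of their triangles tend to $0$ uniformly. Every conical point of $K$ is a vertex of $M_j$ for all large $j$.

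\begin{lem}\label{lem:limit}
Let $\Delta_j$ be triangles of $M_j$ which converge to a point $x$. After passing to a subsequence, there is a magnification at $x$ in which $\Delta_j$ converges, together with its vertices and orientation, to a limit $\Delta$ of one of the following types:
\begin{enumerate}
\item[(A)] $z_j=0$, and $\Delta$ is a rotated copy of a triangle of the standard mesh of $C_{d(x)/6}$. If $0$ is a vertex of $\Delta$, then $x$ is a vertex of $\Delta_j$.
\item[(B)] $\alpha=1$, $\Delta$ is a Euclidean equilateral triangle, and $\kappa(D_R)\to0$ for every $R$.
\end{enumerate}
\end{lem}
\begin{proof}
Use the coordinate $z$ of \eqref{eq:normal}, and set $b:=d(x)/6$. We may assume that $\dist_P(x,\Delta_j)/h_j$ either is bounded or tends to $\infty$. In the first case let $z_j:=0$ and $r_j:=h_j^{1/b}$. Then, in the coordinate $\xi$, the scaled metric $P/h_j$ is that of $C_b$. In the second case let $z_j$ be a vertex of $\Delta_j$, and $r_j:=h_j|z_j|^{1-b}$. Then $|z_j|/r_j=|z_j|^b/h_j\to\infty$, and $P/h_j$ has length element $(1+o(1))|d\xi|$ on compact sets. Let $C$ denote $C_b$ in the first case, and $C_1$ in the second.

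Fix a large radius, and consider the ball of that radius in $P_j/h_j$ about the point $\xi=0$. For large $j$ it contains $\Delta_j$, and lies in a topological disk where $P_j$ is flat except possibly at the center of the ball. By the Gauss--Bonnet formula, no two geodesics from the center meet again in that disk. So the ball is the image of a ball in $C$ under an orientation preserving isometry $\phi_j$. Viewed as maps into the $\xi$-plane with the metric of $C$, the $\phi_j$ fix the origin and have bi-Lipschitz constants tending to $1$. Hence a subsequence converges to a rotation.

Suppose that we are in the first case and $x\in\bigcup_jZ_j$. Then $x$ is a vertex of $M_j$ for large $j$, and $\phi_j$ may be chosen to carry the standard mesh to $M_j$. After passing to a subsequence, $\phi_j^{-1}(\Delta_j)$ is a fixed triangle of the standard mesh, and we obtain (A). Otherwise, either we are in the second case, or $\theta(x)=2\pi$ and $d(x)=6$. Then $C=C_1$ and $\alpha=1$, and $\phi_j^{-1}(\Delta_j)$ are unit equilateral triangles in a bounded set. Together with Lemma \ref{lem:blowup}(i), this gives (B).
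\end{proof}

\section{Power Maps of the Equilateral Lattice}\label{sec:lattice}
Near a conical point, the passage from $P$ to $K$ is modeled on a power map $w\mapsto w^a$. Here we show that the triangles at the apex are the worst ones under this map. That is the reason why only these triangles appear in the definition of $\Phi_K$.

\begin{lem}\label{lem:lattice}
Let $0<a<3/2$, and $w_1$, $w_2$, $w_3$ be the vertices, in positive order, of a triangle of the equilateral lattice in the sector $0\leq\arg w\leq\pi/3$. Then $w_1^a$, $w_2^a$, $w_3^a$ are the vertices, in positive order, of a nondegenerate triangle whose angles are at most $m(a\pi/3)$.
\end{lem}
\begin{proof}
We may assume that $a\neq1$. Note that
\begin{equation}\label{eq:m}
m(a\pi/3)\geq\pi/3+|a-1|\pi/6,
\end{equation}
with equality for $a<1$. The triangle $(0,1,\omega)$ yields an isosceles triangle with apex angle $a\pi/3$, for which the claim holds by definition. No other triangle contains $0$. For a side $ww'$ of such a triangle,
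\begin{equation}\label{eq:integral}
(w')^a-w^a=a(w'-w)\int_0^1\big(w+s(w'-w)\big)^{a-1}ds.
\end{equation}
The values of the integrand lie in a convex cone of angle less than $\pi$. So the direction of the side is rotated by $(a-1)\tau$, where $\tau$ lies between $\arg w$ and $\arg w'$. Consequently each signed angle of the triangle changes by at most $|a-1|\sigma$, where $\sigma$ is the largest angle which one of its sides subtends at $0$.

If a side has an end point of modulus at least $2$, then by the law of sines it subtends an angle of at most $\pi/6$. The only nonzero lattice points of modulus less than $2$ in the sector are $1$, $\omega$, and $1+\omega$, and the sides which join $1+\omega$ to the other two subtend exactly $\pi/6$. Thus $\sigma\leq\pi/6$ for every remaining triangle other than $(1,1+\omega,\omega)$. The signed angles of the new triangle then differ from $\pi/3$ by at most $|a-1|\pi/6$. So they are positive, and \eqref{eq:m} gives the desired bound.

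The triangle $(1,1+\omega,\omega)$ yields an isosceles triangle whose axis has direction $a\pi/6$. The side from $1$ to $1+\omega$ has direction $\pi/3$. So its image makes the angle
$$
\beta=\frac{\pi}{3}+(a-1)\tau-\frac{a\pi}{6}=\frac{\pi}{6}+(1-a)\Big(\frac{\pi}{6}-\tau\Big)
$$
with the axis, where $0\leq\tau\leq\pi/6$. Write this side in polar form as $r(t)e^{it}$, $0\leq t\leq\pi/6$. Since arclength along a line is proportional to $r^2dt$, the integral in \eqref{eq:integral} is a positive multiple of
$$
\int_0^{\pi/6}r(t)^{a+1}e^{i(a-1)t}\,dt.
$$
The function $r$ is increasing. Pairing $t$ with $\pi/6-t$ therefore shows that $\int r^{a+1}\sin\big((a-1)(t-\pi/12)\big)dt$ has the sign of $a-1$. This means that $\tau\geq\pi/12$. Hence $|\beta-\pi/6|\leq|a-1|\pi/12$. So the new triangle is positively oriented, and its angles $2\beta$, $\pi/2-\beta$, $\pi/2-\beta$ satisfy the desired bound by \eqref{eq:m}.
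\end{proof}

\section{The Induced Geodesic Triangulation}\label{sec:induced}
Now let $d$ be a degree function with $\Phi(d)<\pi/2$, and $M_j$ be the meshes of Section \ref{sec:model}. For each edge $e$ of $M_j$ choose any segment $\overline e$ of $K$ with the same end points. We first consider one triangle at a time.

\begin{lem}\label{lem:triangle}
Let $\epsilon>0$. If $j$ is sufficiently large, then for every triangle $\Delta$ of $M_j$, the segments corresponding to the positively oriented boundary of $\Delta$ form the positively oriented boundary of a triangle $\overline\Delta\subset K$. Furthermore, $\diam\overline\Delta<\epsilon$, and the angles of $\overline\Delta$ are less than $\Phi(d)+\epsilon$.
\end{lem}
\begin{proof}
Suppose that the conclusion fails for triangles $\Delta_j$ of $M_j$, along a subsequence. We may assume that $\Delta_j$ converges to a point $x$, and that Lemma \ref{lem:limit} applies, with limit $\Delta$.

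We claim that the vertices of $\Delta$ are joined by unique segments in $C_\alpha$, and that these bound a positively oriented region $T$ which is isometric to a nondegenerate Euclidean triangle with angles at most $\Phi(d)$. In case (B) this is clear, since $\Phi(d)\geq\pi/3$. In case (A) set
$$
b:=\frac{d(x)}{6},\qquad a:=\frac{\alpha}{b},\qquad\text{so that}\qquad \frac{a\pi}{3}=\frac{\theta(x)}{d(x)}\leq\Phi(d)<\frac{\pi}{2}.
$$
After a rotation, $w:=\xi^b/b$ maps a sector of $C_b$ containing $\Delta$ isometrically onto $0\leq\arg w\leq\pi/3$, and maps $\Delta$ to a triangle of the equilateral lattice. The same sector, with the metric of $C_\alpha$, is mapped isometrically onto a convex planar sector by $\xi^\alpha/\alpha$, which is a constant multiple of $w^a$. Its angle $\theta(x)/d(x)$ is less than half of the total angle of $C_\alpha$. So any two of its points are joined by a unique segment of $C_\alpha$, which is straight in the planar sector. The claim now follows from Lemma \ref{lem:lattice}. Note also that, in case (A), $T$ contains $0$ only if $0$ is a vertex of $\Delta$.

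Let $\Gamma_j$ be the closed curve formed by the three segments which correspond to $\partial\Delta_j$. By Lemma \ref{lem:blowup}(ii), the ratios of their lengths converge to those of the sides of $T$. So for large $j$ they satisfy the strict triangle inequalities. In particular none of the three segments contains another, and since segments do not branch, $\Gamma_j$ is a simple curve. By Lemma \ref{lem:blowup}(iii), $\Gamma_j$ converges uniformly to $\partial T$ in the coordinate $\xi$. Hence it eventually has winding number $1$ about a fixed interior point of $T$. So $\Gamma_j$ is the positively oriented boundary of a disk $\overline\Delta_j$, which lies in $D_R$ for a fixed $R$. In particular $\diam\overline\Delta_j\to0$.

Next we check that $\kappa(\inte\overline\Delta_j)\to0$. In case (B) this holds since $\kappa(D_R)\to0$. In case (A) it suffices, by Lemma \ref{lem:blowup}(i), to show that $x\notin\inte\overline\Delta_j$. If $0$ is a vertex of $\Delta$, then $x\in\Gamma_j$. Otherwise $0\notin T$, and so $\Gamma_j$ eventually has winding number $0$ about $x$.

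Now \eqref{eq:angle} shows that the angles of $\overline\Delta_j$ converge to those of $T$. So the conclusion of the lemma holds for $\Delta_j$ when $j$ is large, which is a contradiction.
\end{proof}

\begin{prop}\label{prop:induced}
For $j$ sufficiently large, the triangles $\overline\Delta$ form a triangulation of $K$ which is isomorphic to $M_j$.
\end{prop}
\begin{proof}
Define $F\colon K\to K$ as follows. It fixes the vertices of $M_j$, maps each edge $e$ homeomorphically onto $\overline e$, and maps each triangle $\Delta$ onto $\overline\Delta$ by an orientation preserving homeomorphism. This is possible by Lemma \ref{lem:triangle} and the Schoenflies theorem. It suffices to show that $F$ is a homeomorphism.

Since $\Delta$ and $\overline\Delta$ are small and have the same vertices, $F$ is uniformly close to the identity for large $j$, and so has degree $1$. In particular $F$ is onto. Call a point of $K$ \emph{generic} if it lies on none of the segments $\overline e$. Generic points are dense. Since $F$ preserves orientation on each triangle, every generic point has exactly one preimage.

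Next note that $F$ is an open map away from the vertices. This is clear inside the triangles. If $\Delta$ and $\Delta'$ share an edge $e$, then $\overline\Delta$ and $\overline{\Delta'}$ induce opposite orientations on $\overline e$, and so lie on opposite sides of it. Thus $F$ is open along the interior of $e$ as well.

Suppose now that $F(p)=F(q)$ for distinct points $p$, $q$. They are not both vertices, since $F$ fixes the vertices. So we may assume that $F$ is open near $p$. Take disjoint neighborhoods $V$ of $p$ and $W$ of $q$. Then $F(V)$ is a neighborhood of $F(q)$. So $F$ maps some open subset of $W$, which lies inside a triangle, onto an open subset of $F(V)$. A generic point of this subset has two preimages, which is a contradiction. Hence $F$ is one-to-one.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We prove the three parts in the order (iii), (ii), (i). The first two of these yield the existence of acute triangulations.

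\begin{proof}[Proof of Theorem \ref{thm:main}]
(iii) A point with $\theta<6\pi/5$ has curvature greater than $4\pi/5$. So the number $k$ of such points is at most $4$. Set $d:=3$ at these points, $d:=5$ at $12-3k$ points which are not conical, and $d:=6$ elsewhere. Then $d$ is a degree function. Where $d=3$, we have $\theta_K/3\leq\theta/d<2\pi/5$. Everywhere else, $\pi/5\leq\theta/d\leq 2\pi/5$. Hence
$$
\Phi_K\leq\Phi(d)\leq\max\{2\pi/5,\ \pi/2-\theta_K/6\}.
$$
Conversely, every degree function satisfies $d\geq3$ at a point where $\theta=\theta_K$. So $\Phi_K\geq\pi/2-\theta_K/6$, which gives equality when $\theta_K\leq3\pi/5$. If there are at most three conical points, then they contribute at most $9$ to the sum \eqref{eq:euler}. So $d\leq5$ at some point with $\theta=2\pi$. Thus $\Phi_K\geq2\pi/5$ as well, and again equality holds.

(ii) By (iii), there is a degree function $d$ with $\Phi(d)<\pi/2$ and $\Phi(d)<\Phi_K+\epsilon/2$. Lemma \ref{lem:triangle}, applied with $\epsilon/2$, and Proposition \ref{prop:induced} then yield the desired triangulation.

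(i) Take any triangulation of $K$, and let $\gamma$ be its largest angle. Let $d(x)$ be the number of triangles at $x$ if $x$ is a vertex, and $6$ otherwise. By Euler's formula, $d$ is a degree function. It suffices to show that $m(\theta(x)/d(x))\leq\gamma$ for every $x$.

If $x$ is a vertex, then the angles at $x$ have mean $t:=\theta(x)/d(x)$. So $\gamma\geq t$. Furthermore, some triangle has an angle of at most $t$ at $x$. Its other two angles add up to at least $\pi-t$, and so $\gamma\geq(\pi-t)/2$.

If $x$ is not a vertex, then $m(\theta(x)/6)=\pi/3+\kappa(\{x\})/12$. When $x$ is not conical this is $\pi/3$, which is at most $\gamma$. When $x$ is conical, it lies in the interior of a triangle, and the Gauss--Bonnet formula gives $\gamma\geq\pi/3+\kappa(\{x\})/3$. This completes the proof.
\end{proof}

\begin{note}\label{note:examples}
For a polyhedron, finding $\Phi_K$ is a finite computation. The cube has $\theta=3\pi/2$ at its corners. If $\Phi(d)<3\pi/8$, then $d\geq5$ at the corners and $d\geq6$ elsewhere, which contradicts \eqref{eq:euler}. On the other hand, $d=4$ at four corners and $d=5$ at the other four gives $\Phi(d)=3\pi/8$. So $\Phi_K=3\pi/8$. The regular dodecahedron has $\theta=9\pi/5$ at its corners. If $\Phi(d)<9\pi/25$, then $d\geq6$ everywhere, while $d=5$ at twelve corners gives $\Phi(d)=9\pi/25$. So $\Phi_K=9\pi/25$. The polyhedra of \cite{BG} consist of four almost flat caps over the faces of a regular tetrahedron. Setting $d=3$ at the four corners shows that, for these, $\Phi_K\to\pi/3$ as the curvature of the caps tends to $0$.
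\end{note}

\begin{note}
The angles in Theorem \ref{thm:main}(ii) are also bounded below, by $\pi-2\Phi_K-2\epsilon$, since the angles of each triangle add up to at least $\pi$. Two matters are not addressed by our proof. First, it proceeds by compactness, and gives no estimate for the number of triangles. Second, it does not decide when the infimum $\Phi_K$ is attained by a triangulation.
\end{note}

\end{document}
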